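\documentclass[10pt]{amsart}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\Pb}{\overline P}
\newcommand{\Kb}{\overline K}
\newcommand{\Tb}{\overline T}
\newcommand{\Zs}{Z^*_\infty}
\newcommand{\Ks}{K^*_{\infty,j}}
\newcommand{\cond}{\stackrel{cond.}{\longrightarrow}}
\newcommand{\stab}{\stackrel{stably}{\longrightarrow}}
\renewcommand{\arraystretch}{1.6}

\begin{document}

\title[A short proof for the multi-factorial innovation model]{A short proof of the limit theorems for the multi-factorial innovation model with mean-field interaction}
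\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aletti, Crimaldi and Ghiglietti recently determined the phase diagram and the fluctuations of an Indian-buffet-type model with mean-field interaction among features. We give a short proof of their results. The observation behind it is that the compensator of a reinforced counting process solves, path by path, a linear recursion with non-negative coefficients and no additive noise. Solving this recursion gives all the growth rates, the logarithmic corrections and the strict positivity of the random limits at once. The central limit theorems follow from a direct computation with characteristic functions, with no need for the model's unconditional moment estimates. Along the way, the limits in probability become almost sure limits, and one limit variance is corrected in a boundary case.
\end{abstract}

\maketitle

\section{Introduction}

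In many innovation processes an agent adopts several existing features and introduces some new ones at the same time. The basic probabilistic description of this situation is the \emph{Indian buffet process} \cite{GG}, where agents are customers and features are dishes. A version with power-law growth was given in \cite{TG}, and central limit theorems for a weighted extension were proved in \cite{BCPR}.

Aletti, Crimaldi and Ghiglietti \cite{ACG} added two mechanisms: a forcing of the inclusion probabilities toward zero, and a \emph{mean-field interaction} among the dishes. Their main result is the almost sure phase diagram of this model, with exact rates, together with the corresponding central limit theorems. It is stated in Theorems~4.1--4.3, Corollary~4.4 and Theorems~5.1--5.4 of \cite{ACG}, and we prove all of these here.

The proof in \cite{ACG}, the only one we know, changes method from phase to phase. Where reinforcement dominates, the difficulty is to show that the limit is not zero. This is done with a family of auxiliary supermartingales, followed by drift and variance estimates for the logarithm of the process. The technique appears earlier in \cite{ACG23} and uses a lemma of \cite{PV}. Where the external input dominates, and on the critical lines, the process is rescaled case by case and a stochastic approximation theorem with a random target is proved and applied. The central limit theorems are derived from a theorem of Crimaldi \cite{Cri}. Checking the hypotheses of these tools takes uniform exponential moment bounds and further estimates. Similar phase diagrams occur for triangular P\'olya urns, where Janson \cite{Jan} obtains positive limits by a continuous-time embedding.

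We replace all the first-order arguments by one (Theorem~\ref{th-growth}), whose only probabilistic input is the convergence of martingales with summable conditional variances. Its starting point is the classical fact that a counting process stays close to its compensator, which goes back to L\'evy and was sharpened in \cite{DF,Hill}. Comparing a stochastic growth process with a noiseless recursion is also an old idea; see \cite{KKR}. Our contribution is to write the recursion for the compensator, so that the noise becomes a summable perturbation of a positive product. For the second order (Theorem~\ref{th-fluct}) we study martingale tails, as in \cite{Hey,Cri}. We use the standard device of dividing by a product of conditional characteristic functions (see \cite{Jak}), so that only pathwise hypotheses have to be checked.

Section~\ref{sec-model} recalls the model and explains the argument, and Section~\ref{sec-prel} collects elementary identities. Sections~\ref{sec-mean} and~\ref{sec-dish} treat the averaged and the dish-specific quantities, and Section~\ref{sec-final} has some closing comments. The two general theorems are proved in Appendix~\ref{app-general}, and a limit variance is identified in Appendix~\ref{app-var}. Appendix~\ref{app-recall} states the standard facts that we use. No result of \cite{ACG} is assumed.

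\section{Notation, Model, and Overview of the Results}\label{sec-model}

\subsection{Notation}
Unless otherwise indicated, limits and the symbols $O$, $o$, $\sim$ refer to $t\to\infty$ and hold almost surely, with possibly random constants. Given a filtration $(\F_t)$, all random variables are $\F_\infty$-measurable. We write $W_t\cond\N(0,V)$ if
\[
E[e^{iuW_t}\mid\F_t]\longrightarrow e^{-u^2V/2}\quad\text{a.s., for each }u\in\mathbb R .
\]
This is the \emph{almost sure conditional convergence} of \cite{Cri}, expressed through characteristic functions. It implies stable convergence. By Lemma~\ref{lem-BD}, it is preserved when a term $o(1)$ is added to $W_t$.

\subsection{The model}
The parameters are $\alpha,\theta>0$, $\beta,\iota\in[0,1]$ and $w\in(0,1]$. Dishes are numbered in order of appearance. After $t$ customers, $D_t$ dishes have appeared ($D_0=0$), and dish $j$ has been chosen $K_{t,j}$ times. Given the history $\F_t$, customer $t+1$ chooses the dishes $j\le D_t$ independently, with probabilities
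\begin{equation}\label{eq-model}
P_{t,j}=w\,\frac{(1-\iota)K_{t,j}+\iota\Kb_t}{\theta+t},
\qquad\text{where}\quad \Kb_t=\frac1{D_t}\sum_{j\le D_t}K_{t,j}.
\end{equation}
Independently of these choices and of $\F_t$, this customer also takes a Poisson number $N_{t+1}$ of new dishes, with mean $\lambda_t=\alpha(t+1)^{\beta-1}$. Let $T_t$ be the total number of dishes taken by customer $t$, and set
\[
Z_t=E[T_{t+1}\mid\F_t],\qquad \Tb_t=\frac1t\sum_{n=1}^tT_n,\qquad
\Pb_t=\frac1{D_t}\sum_{j\le D_t}P_{t,j},\qquad \nu=(1-\iota)w .
\]
We put $\Kb_t=\Pb_t=0$ while $D_t=0$.

\subsection{Overview of the results}
The phase diagram is displayed in Tables~\ref{tab-mean} and~\ref{tab-dish}. Both come from non-decreasing processes $H_t$ with
\[
E[H_{t+1}-H_t\mid\F_t]=\frac{\delta H_t}{\theta+t}+\rho_t,\qquad\rho_t\ge0 .
\]
Let $A_t$ be the compensator of $H_t$, started at $1$, and let $q_t=H_t/A_t$. Then
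\[
A_{t+1}=\Big(1+\frac{\delta q_t}{\theta+t}\Big)A_t+\rho_t ,
\]
and the martingale strong law gives $q_t=1+o(A_t^{-1/3})$. For $\delta>0$ the recursion forces $A_t$ to grow polynomially, so $\sum_t|q_t-1|/t<\infty$. Replacing $q_t$ by $1$ therefore changes the products of the coefficients only by factors that converge in $(0,\infty)$. It follows (Theorem~\ref{th-growth}) that, if $\rho_t\sim r\,t^{\gamma-1}(\ln t)^k$ with $0<r<\infty$, then
\begin{equation}\label{eq-three}
H_t\sim
\begin{cases}
L\,t^\delta\ \text{ with a random }L\in(0,\infty) &\text{if }\gamma<\delta,\\
t\rho_t\,\ln t/(k+1)&\text{if }\gamma=\delta\text{ and }k>-1,\\
t\rho_t/(\gamma-\delta)&\text{if }\gamma>\delta .
\end{cases}
\end{equation}
Table~\ref{tab-mean} is the case $(\delta,\rho_t)=(w,\lambda_t)$, and Table~\ref{tab-dish} is the case $(\delta,\rho_t)=(\nu,\iota\Pb_t)$.

\begin{table}[htbp]
\caption{Almost sure equivalents of the averaged quantities. Here $0<\Zs<\infty$ a.s.}\label{tab-mean}
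\centering\small
\begin{tabular}{l|l|l|l|l}
 & $Z_t$ & $\Tb_t$ & $\Pb_t$ & $\Kb_t$\\ \hline
$0=\beta<w$ & $\Zs t^{w-1}$ & $\frac{\Zs}{w}t^{w-1}$ & $\frac{\Zs}{\alpha}\,t^{w-1}/\ln t$ & $\frac{\Zs}{\alpha w}\,t^w/\ln t$\\
$0<\beta<w$ & $\Zs t^{w-1}$ & $\frac{\Zs}{w}t^{w-1}$ & $\frac{\beta\Zs}{\alpha}t^{w-\beta-1}$ & $\frac{\beta\Zs}{\alpha w}t^{w-\beta}$\\
$\beta=w$ & $\alpha w\,t^{w-1}\ln t$ & $\alpha\,t^{w-1}\ln t$ & $w^2t^{-1}\ln t$ & $w\ln t$\\
$\beta>w$ & $\frac{\alpha\beta}{\beta-w}t^{\beta-1}$ & $\frac{\alpha}{\beta-w}t^{\beta-1}$ & $\frac{w\beta}{\beta-w}t^{-1}$ & $\frac{\beta}{\beta-w}$\\ \hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\caption{Almost sure equivalents for a fixed dish $j$. Here $0<\Ks<\infty$ a.s.}\label{tab-dish}
\centering\small
\begin{tabular}{l|l|l}
 & $K_{t,j}$ & $P_{t,j}$\\ \hline
$\iota=0$ or $0<\iota<\min\{\beta/w,1\}$ & $\Ks t^\nu$ & $\nu\Ks t^{\nu-1}$\\
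$0<\iota=\beta/w<1$ & $\frac{\iota\beta\Zs}{\alpha}t^{w-\beta}\ln t$ & $\frac{\nu\iota\beta\Zs}{\alpha}t^{w-\beta-1}\ln t$\\
$0<\beta/w<\iota\le1$ & $\frac{\iota\beta\Zs}{\alpha(\iota w-\beta)}t^{w-\beta}$ & $\frac{\iota\beta(w-\beta)\Zs}{\alpha(\iota w-\beta)}t^{w-\beta-1}$\\
$0=\beta<\iota\le1$ & $\frac{\Zs}{\alpha w}\,t^w/\ln t$ & $\frac{\Zs}{\alpha}\,t^{w-1}/\ln t$\\
$\iota=1$, $\beta=w$ & $\frac{w^2}{2}(\ln t)^2$ & $w^2t^{-1}\ln t$\\
$\iota=1$, $\beta>w$ & $\frac{w\beta}{\beta-w}\ln t$ & $\frac{w\beta}{\beta-w}t^{-1}$\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec-prel}

Let $C_t=\sum_{n\le t}T_n=\sum_{j\le D_t}K_{t,j}$, so that $\Tb_t=C_t/t$ and $\Kb_t=C_t/D_t$. Summing \eqref{eq-model} over $j$ gives
\begin{equation}\label{eq-id}
Z_t=\frac{wC_t}{\theta+t}+\lambda_t,\qquad
\Pb_t=\frac{w\Kb_t}{\theta+t},\qquad
P_{t,j}=\frac{\nu K_{t,j}}{\theta+t}+\iota\Pb_t .
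\end{equation}
Given $\F_t$, the next increment of each of $D_t$, $C_t$ and $K_{t,j}$ is a finite sum of independent Bernoulli and Poisson variables. For either law, the fourth cumulant is at most the variance, which is at most the mean. Since cumulants add, the conditional mean $m_t$, variance $v_t$ and fourth central moment $\mu_t$ of such an increment satisfy
\begin{equation}\label{eq-mom}
v_t\le m_t,\qquad \mu_t\le v_t+3v_t^2 .
\end{equation}
In particular, if $v_t=O(t^{\delta-1})$ with $0<\delta\le1$, then $\sum_tt^{-2\delta}\mu_t<\infty$. So in our applications the fourth moment hypothesis of Theorem~\ref{th-fluct} follows from its variance hypothesis.

\subsection{Asymptotic behavior of $D_t$}
Set $(a_t,d)=(\ln t,\alpha)$ if $\beta=0$, and $(a_t,d)=(t^\beta,\alpha/\beta)$ if $\beta>0$. Then $\sum_{s<t}\lambda_s=d\,a_t+O(1)$, and
\begin{equation}\label{eq-D}
D_t=d\,a_t+o(a_t^\kappa)\quad\text{for each }\kappa>\tfrac12,
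\qquad\qquad
\frac{D_t-d\,a_t}{\sqrt{a_t}}\stab\N(0,d).
\end{equation}
The first relation is Lemma~\ref{lem-slln}. The second is the normal approximation of the Poisson law. It is stable because $D_t-D_n$ is independent of $\F_n$ for each fixed $n$. In particular, every dish $j$ appears at a finite time $\tau_j$.

\section{Asymptotic behavior of $\Tb_t$, $\Pb_t$ and $\Kb_t$}\label{sec-mean}

\subsection{First-order asymptotic results}
The following statement contains Theorems~4.1 and~4.2 of \cite{ACG}.

\begin{thm}[Weak, critical and strong forcing]\label{th-mean}
The equivalences in Table~\ref{tab-mean} hold almost surely. The random variable $\Zs$, defined for $\beta<w$, is a.s.\ finite and strictly positive.
\end{thm}

\begin{proof}
By \eqref{eq-id}, \eqref{eq-mom} and $\sum_t\lambda_t=\infty$, Theorem~\ref{th-growth} applies to $H_t=C_t$, with $\delta=w$ and $\rho_t=\lambda_t\sim\alpha t^{\beta-1}$. Hence \eqref{eq-three} gives
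\[
C_t\sim L\,t^w\quad(\beta<w),\qquad
C_t\sim\alpha\,t^w\ln t\quad(\beta=w),\qquad
C_t\sim\frac{\alpha\,t^\beta}{\beta-w}\quad(\beta>w).
\]
Put $\Zs=wL$. The table follows from \eqref{eq-id} and $D_t\sim d\,a_t$.
\end{proof}

\subsection{Second-order asymptotics for weak forcing ($\beta<w$)}
Set $b=\alpha/(w-\beta)$ and $R_t=\sum_{j\le D_t}P_{t,j}^2$. The conditional variance of $T_{t+1}$ is $Z_t-R_t$. By Lemma~\ref{lem-var}, which uses only Theorem~\ref{th-mean},
\begin{equation}\label{eq-Sigma}
t^{1-w}(Z_t-R_t)\longrightarrow\Sigma_\infty=
\begin{cases}
\Zs-\lim_tR_t&\text{if $w=1$ and $\iota=0$},\\
\Zs&\text{otherwise},
\end{cases}
\qquad\text{and}\quad\Sigma_\infty>0 .
\end{equation}
The next two statements contain Theorem~4.3 and Corollary~4.4 of \cite{ACG}.

\begin{thm}[CLT for weak forcing]\label{th-mean-clt}
If $\beta<w$, then
\begin{align*}
t^{w/2}\big(t^{1-w}\Tb_t+b\,t^{\beta-w}-\Zs/w\big)&\cond\N(0,\Sigma_\infty/w),\\
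t^{w/2}\big(t^{1-w}Z_t+\beta b\,t^{\beta-w}-\Zs\big)&\cond\N(0,w\Sigma_\infty).
\end{align*}
Both expressions in parentheses on the left are $o(t^{-\eta})$ for each $\eta<w/2$. In particular, if $w/2<\beta<w$, then almost surely
\[
t^{w-\beta}\big(t^{1-w}\Tb_t-\Zs/w\big)\to-b,\qquad
t^{w-\beta}\big(t^{1-w}Z_t-\Zs\big)\to-\beta b .
\]
\end{thm}

\begin{proof}
Call the first expression $\mathcal E_t$, so that $\mathcal E_t=C_t/t^w+b\,t^{\beta-w}-\Zs/w$. We have
\[
\sum_{s\ge t}\lambda_ss^{-w}=b\,t^{\beta-w}+O(1/t).
\]
So Theorem~\ref{th-fluct}, with $H_t=C_t$, $\delta=w$ and $V=\Sigma_\infty$, gives both claims for $\mathcal E_t$. By \eqref{eq-id} and $\alpha+\beta b=wb$, the second expression equals $w\mathcal E_t+O(1/t)$. For the last assertion take $\eta=w-\beta$.
\end{proof}

\begin{cor}\label{cor-mean}
If $\beta<w$, then
\begin{align*}
\sqrt{a_t}\Big(\frac{a_t}{t^w}\Kb_t+\frac bd\,t^{\beta-w}-\frac{\Zs}{dw}\Big)&\stab\N\Big(0,\frac{(\Zs)^2}{d^3w^2}\Big),\\
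\sqrt{a_t}\Big(t^{1-w}a_t\Pb_t+\frac{wb}d\,t^{\beta-w}-\frac{\Zs}{d}\Big)&\stab\N\Big(0,\frac{(\Zs)^2}{d^3}\Big).
\end{align*}
If $\beta>0$, both expressions in parentheses on the left are $o(t^{-\eta})$ for each $\eta<\beta/2$. In particular, if $2w/3<\beta<w$, then almost surely
\[
t^{w-\beta}\Big(t^{\beta-w}\Kb_t-\frac{\beta\Zs}{\alpha w}\Big)\to-\frac{\beta}{w-\beta},\qquad
t^{w-\beta}\Big(t^{1-w+\beta}\Pb_t-\frac{\beta\Zs}{\alpha}\Big)\to-\frac{\beta w}{w-\beta}.
\]
\end{cor}

\begin{proof}
Once $D_t>0$, the first expression equals
\[
\frac{\mathcal E_t}{d}-\Big(\frac{C_t}{t^w}\,\frac{a_t}{d\,D_t}\Big)\frac{D_t-d\,a_t}{a_t}.
\]
The factor in parentheses tends to $\Zs/(wd^2)$, and $\sqrt{a_t}\,\mathcal E_t\to0$ because $\beta/2<w/2$. Hence \eqref{eq-D} gives both the stable limit and the rate. By \eqref{eq-id}, the second expression is $w$ times the first plus $O(1/t)$. For the last assertion take $\eta=w-\beta$.
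\end{proof}

\section{Asymptotic behavior of $P_{t,j}$ and $K_{t,j}$}\label{sec-dish}

Fix $j\ge1$. By \eqref{eq-id}, for all $t\ge0$ we have
\begin{equation}\label{eq-K}
E[K_{t+1,j}-K_{t,j}\mid\F_t]=\frac{\nu K_{t,j}}{\theta+t}+\rho_t,
\qquad\text{with $\rho_t=\iota\Pb_t$ for $t\ge\tau_j$.}
\end{equation}
For the finitely many $t<\tau_j$, we have $K_{t,j}=0$ and $\rho_t=P(\tau_j=t+1\mid\F_t)\ge0$.

\subsection{First-order asymptotic results}
The following statement contains Theorems~5.1--5.3 of \cite{ACG}.

\begin{thm}[Low, high and critical interaction]\label{th-dish}
For each dish $j$, the equivalences in Table~\ref{tab-dish} hold almost surely, with $\Ks$ finite and strictly positive. If $\iota=1$, then moreover $P_{t,j}=\Pb_t$ for $t\ge\tau_j$, and $K_{t,j}\sim\sum_{s<t}\Pb_s$.
\end{thm}

\begin{proof}
The conditional means \eqref{eq-K} have infinite sum. For $\nu>0$ this holds because $K_{t,j}\ge1$ eventually, and for $\nu=0$ because $\sum_t\Pb_t=\infty$ by Table~\ref{tab-mean}. So Theorem~\ref{th-growth} applies with $\delta=\nu$. If $\iota=0$, part~(i) of that theorem gives $K_{t,j}\sim\Ks t^\nu$. If $\iota=1$, part~(ii) gives $K_{t,j}\sim\sum_{s<t}\Pb_s$.

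For any $\iota>0$, Table~\ref{tab-mean} shows that $\rho_t\sim r\,t^{\gamma-1}(\ln t)^k$, with $r>0$ and $\gamma=\max\{w-\beta,0\}$. Here $k=-1$ if $\beta=0$, $k=1$ if $\beta=w$, and $k=0$ otherwise. We now read off \eqref{eq-three}.
\begin{itemize}
\item If $\iota<\min\{\beta/w,1\}$, then $\gamma<\nu$, so $K_{t,j}\sim\Ks t^\nu$.
\item If $\iota>\beta/w$, then $\gamma-\nu=\iota w-\beta>0$, so $K_{t,j}\sim\iota t\Pb_t/(\iota w-\beta)$.
\item If $\iota=\min\{\beta/w,1\}$, then $\gamma=\nu$ and $k\ge0$, so $K_{t,j}\sim\iota t\Pb_t\ln t/(k+1)$.
\end{itemize}
Inserting $\Pb_t$ from Table~\ref{tab-mean} gives the column for $K_{t,j}$. The last identity in \eqref{eq-id} then gives the claims on $P_{t,j}$.
\end{proof}

\subsection{Second-order asymptotics in the case of low interaction}
Assume that $\iota=0$ or $0<\iota<\min\{\beta/w,1\}$, so that $\nu>0$. Set
\[
c=\begin{cases}\frac{\iota\beta}{\alpha(\beta-\iota w)}\Zs&\text{if $\iota>0$ and $\beta<w$},\\ 0&\text{otherwise},\end{cases}
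\qquad
\Sigma_{\infty,j}=\begin{cases}\Ks&\text{if }\nu<1,\\ \Ks(1-\Ks)&\text{if }\nu=1.\end{cases}
\]
The following statement contains Theorem~5.4 of \cite{ACG}, with the correction explained in Remark~\ref{rem-var}.

\begin{thm}[CLT for low interaction]\label{th-dish-clt}
Under the above assumption, the following hold for each dish $j$.
\begin{itemize}
\item[(i)] If $\iota=0$ or $\iota<3\beta/w-1$, then
\[
t^{\nu/2}\big(t^{-\nu}K_{t,j}+c\,t^{\iota w-\beta}-\Ks\big)\cond\N(0,\Sigma_{\infty,j}).
\]
The term containing $c$ may be omitted if $\iota=0$ or $\iota<2\beta/w-1$.
\item[(ii)] If $\max\{0,2\beta/w-1\}<\iota<\beta/w<1$, then $t^{\beta-\iota w}(t^{-\nu}K_{t,j}-\Ks)\to-c$ almost surely.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{th-dish}, $t^{1-\nu}P_{t,j}(1-P_{t,j})\to\nu\Sigma_{\infty,j}$. The series $B_t=\iota\sum_{s\ge t}\Pb_ss^{-\nu}$ converges by Table~\ref{tab-mean}. Thus Theorem~\ref{th-fluct} and \eqref{eq-K} give
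\begin{equation}\label{eq-centered}
t^{\nu/2}\big(t^{-\nu}K_{t,j}+B_t-\Ks\big)\cond\N(0,\Sigma_{\infty,j}),
\end{equation}
and the expression in parentheses is $o(t^{-\eta})$ for each $\eta<\nu/2$. It remains to evaluate $B_t$.

If $\iota=0$, then $B_t=0$. If $\beta\ge w$, then $B_t=O(t^{-\nu}\ln t)$. In both cases (i) follows. Otherwise $0<\iota w<\beta<w$, and Corollary~\ref{cor-mean} gives, for each $0\le\eta<\beta/2$,
\[
\Pb_t=\frac{\beta\Zs}{\alpha}\,t^{w-\beta-1}+O(1/t)+o(t^{w-\beta-1-\eta}).
\]
Since $w-\nu=\iota w$, summation yields
\[
B_t=c\,t^{\iota w-\beta}+O(t^{-\nu})+o(t^{\iota w-\beta-\eta}).
\]
The condition $\iota<3\beta/w-1$ says that $\beta-\iota w+\beta/2>\nu/2$. Under it, both errors are $o(t^{-\nu/2})$ for $\eta$ close to $\beta/2$, which proves the limit in (i). If $\iota<2\beta/w-1$, then $\beta-\iota w>\nu/2$, and the term containing $c$ is negligible as well. If $\iota>2\beta/w-1$, then $\beta-\iota w<\nu/2$. The expression in parentheses in \eqref{eq-centered} is then $o(t^{\iota w-\beta})$, while $t^{\beta-\iota w}B_t\to c$. This proves (ii).
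\end{proof}

\begin{rem}[The variance when $w=1$ and $\iota=0$]\label{rem-var}
In \cite[Theorem~5.4]{ACG} the variance is given as $\Ks$ also when $\nu=1$. In that case $P_{t,j}\to\Ks>0$, so the factor $1-P_{t,j}$ does not tend to $1$. The correct value is $\Ks(1-\Ks)$, the familiar variance for the classical P\'olya urn.
\end{rem}

\section{Final remarks}\label{sec-final}

The second-order limits that \cite{ACG} obtains in probability hold almost surely, and the Gaussian limit in Theorem~\ref{th-dish-clt} is an almost sure conditional limit over its whole range. With the random centering $B_t$, relation \eqref{eq-centered} covers the entire low-interaction regime.

Some side remarks of \cite{ACG}, such as convergence in $L^p$ and the law of the iterated logarithm for $D_t$, are not part of the theorems above. We neither use nor reprove them. The positivity criterion and the central limit theorem stated in \cite{ACG} for abstract recursions are discussed in Remarks~\ref{rem-signed} and~\ref{rem-B4}.

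\appendix

\section{General results for some recursive dynamics}\label{app-general}

This appendix depends only on Appendix~\ref{app-recall}. Fix $\theta>0$ and a filtration $(\F_t)$. Conditional moments are only assumed to be a.s.\ finite.

\subsection{Exact growth and strict positivity}
Let $(H_t)_{t\ge0}$ be adapted, non-negative and non-decreasing. Let $m_t$ and $v_t$ be the conditional mean and variance of $H_{t+1}-H_t$ given $\F_t$. Assume that, almost surely,
\begin{equation}\label{eq-hyp}
v_t=O(m_t)\qquad\text{and}\qquad A_t:=1+\sum_{s<t}m_s\longrightarrow\infty .
\end{equation}

\begin{lem}[Strong law; cf.\ \cite{DF,Hill}]\label{lem-slln}
Under \eqref{eq-hyp}, $H_t=A_t+o(A_t^\kappa)$ for each $\kappa>1/2$.
\end{lem}

\begin{proof}
The variable $A_{t+1}$ is $\F_t$-measurable, and $\sum_tm_t/A_{t+1}^{2\kappa}\le\int_1^\infty x^{-2\kappa}dx<\infty$. By Lemma~\ref{lem-series}, the series $\sum_t(H_{t+1}-H_t-m_t)/A_{t+1}^\kappa$ converges. Now apply Lemma~\ref{lem-kron}(a).
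\end{proof}

\begin{thm}[Exact growth]\label{th-growth}
Assume \eqref{eq-hyp}, and let $m_t=\delta H_t/(\theta+t)+\rho_t$ with $\delta\ge0$ and $\rho_t\ge0$. Then, almost surely:
\begin{itemize}
\item[(i)] if $\sum_{s\ge1}\rho_ss^{-\delta}<\infty$, then $H_t/t^\delta$ converges to a limit in $(0,\infty)$;
\item[(ii)] otherwise, $H_t\sim t^\delta\sum_{1\le s<t}\rho_ss^{-\delta}$.
\end{itemize}
In particular, \eqref{eq-three} holds when $\rho_t\sim r\,t^{\gamma-1}(\ln t)^k$ with $0<r<\infty$.
\end{thm}

\begin{proof}
Put $q_t=H_t/A_t\ge0$. By Lemma~\ref{lem-slln}, $q_t=1+o(A_t^{-1/3})$. From here on we work with a fixed sample path. The recursion $A_{t+1}=\big(1+\frac{\delta q_t}{\theta+t}\big)A_t+\rho_t$, with $A_0=1$, has the solution
\begin{equation}\label{eq-solution}
A_t=G_t\Big(1+\sum_{s<t}\frac{\rho_s}{G_{s+1}}\Big),
\qquad\text{where}\quad G_t=\prod_{s<t}\Big(1+\frac{\delta q_s}{\theta+s}\Big).
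\end{equation}
Since $(q_s)$ is bounded, there is a finite $\ell$ such that
\begin{equation}\label{eq-logG}
\ln G_t=\delta\ln t+\sum_{s<t}\frac{\delta(q_s-1)}{\theta+s}+\ell+o(1).
\end{equation}
Let $\delta>0$. As $q_s\to1$, these two formulas give $A_t\ge G_t=t^{\delta+o(1)}$. Hence $q_t-1=O(t^{-\delta/4})$, and the sum in \eqref{eq-logG} converges. So $G_t\sim G\,t^\delta$ for some $G\in(0,\infty)$. This is also true for $\delta=0$, when $G_t=1$.

Insert this in \eqref{eq-solution} and recall that $H_t\sim A_t$. In case (i), the factor multiplying $G_t$ converges to a limit in $[1,\infty)$. In case (ii), it is equivalent to $G^{-1}\sum_{1\le s<t}\rho_ss^{-\delta}$, and $G$ cancels. Finally, \eqref{eq-three} follows by comparing $\sum_ss^{\gamma-\delta-1}(\ln s)^k$ with an integral.
\end{proof}

\begin{rem}[Inputs of either sign]\label{rem-signed}
The positivity criterion of \cite[Theorem~B.3]{ACG} allows $\rho_t<0$, and the same idea proves it. Its hypotheses imply that $\delta>0$, $H_t\to\infty$, $v_t=O(m_t)$, $\max\{-\rho_t,0\}=o(H_t/t)$, and $\sum_t|\rho_t|t^{\epsilon-\delta}<\infty$ for some $\epsilon>0$. Then $m_t\ge(\delta+o(1))H_t/t$, so \eqref{eq-hyp} holds and $q_t=1+o(A_t^{-1/3})$. Hence $A_{t+1}/A_t\ge1+(\delta+o(1))/t$, and $A_t\ge t^{\delta+o(1)}$. Therefore, in
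\[
1\le\frac{A_{t+1}}{A_t}=1+\frac{\delta}{\theta+t}+\Big[\frac{\delta(q_t-1)}{\theta+t}+\frac{\rho_t}{A_t}\Big],
\]
the bracket is absolutely summable. So $A_t/t^\delta$, and with it $H_t/t^\delta$, converges in $(0,\infty)$.
\end{rem}

\subsection{Central limit theorem}

\begin{thm}[Fluctuations]\label{th-fluct}
Let $0<\delta\le1$, and let $(H_t)$ and $(\xi_t)$ be real adapted processes with
\[
H_{t+1}=\Big(1+\frac{\delta}{\theta+t}\Big)H_t+\rho_t+\xi_{t+1},\qquad E[\xi_{t+1}\mid\F_t]=0 .
\]
Set $v_t=E[\xi_{t+1}^2\mid\F_t]$ and $\mu_t=E[\xi_{t+1}^4\mid\F_t]$. Assume that, almost surely,
\[
\sum_{t\ge1}|\rho_t|t^{-\delta}<\infty,\qquad t^{1-\delta}v_t\to V<\infty,\qquad\sum_{t\ge1}t^{-2\delta}\mu_t<\infty .
\]
Then $H_t/t^\delta$ has a finite limit $L$, and $\mathcal E_t=H_t/t^\delta+\sum_{s\ge t}\rho_ss^{-\delta}-L$ satisfies
\[
\mathcal E_t=o(t^{-\eta})\quad\text{for each }\eta<\delta/2,
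\qquad\qquad t^{\delta/2}\mathcal E_t\cond\N(0,V/\delta).
\]
\end{thm}

\begin{proof}
\emph{Step 1 (Reduction to a martingale tail).}
Let $g_t=\Gamma(\theta+t+\delta)/\Gamma(\theta+t)=t^\delta(1+O(1/t))$. Then
\[
\frac{H_{t+1}}{g_{t+1}}-\frac{H_t}{g_t}=\frac{\rho_t+\xi_{t+1}}{g_{t+1}} .
\]
For $0\le\eta<\delta/2$, the series $\sum_ss^\eta\xi_{s+1}/g_{s+1}$ converges by Lemma~\ref{lem-series}, since its conditional variances are $O(s^{2\eta-\delta-1})$. So $L$ exists, and summing from $t$ to $\infty$ gives
\[
\mathcal E_t=-\sum_{s\ge t}\frac{\xi_{s+1}}{g_{s+1}}+O(1/t).
\]
The rate now follows from Lemma~\ref{lem-kron}(b).

\emph{Step 2 (Conditional characteristic functions).}
Fix $u\in\mathbb R$ and put $x_{t,s}=-u\,t^{\delta/2}/g_{s+1}$. For $t\le n\le\infty$, set
\[
W_{t,n}=\sum_{t\le s<n}x_{t,s}\xi_{s+1},\qquad
\varphi_{t,s}=E[e^{ix_{t,s}\xi_{s+1}}\mid\F_s],\qquad
\Phi_{t,n}=\prod_{t\le s<n}\varphi_{t,s}.
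\]
The infinite product converges because $|\varphi_{t,s}-1|\le x_{t,s}^2v_s/2$. By Step~1, it suffices to show that $E[e^{iW_{t,\infty}}\mid\F_t]$ tends to $\Phi:=e^{-u^2V/(2\delta)}$.

The hypotheses, and $x_{t,s}^4=O(s^{-2\delta})$ for $s\ge t$, give
\[
\sum_{s\ge t}x_{t,s}^2v_s\to u^2V/\delta,\qquad\sum_{s\ge t}x_{t,s}^4\mu_s\to0 .
\]
A centered variable $\xi$ of variance $v$ satisfies $|Ee^{ix\xi}-e^{-x^2v/2}|\le|x|^3E|\xi|^3$. This follows from Taylor's formula, the bound $0\le e^{-y}-1+y\le y^{3/2}$ for $y\ge0$, and $v^{3/2}\le E|\xi|^3$. All factors have modulus at most $1$, so the Cauchy--Schwarz inequality gives
\[
\Big|\Phi_{t,\infty}-\prod_{s\ge t}e^{-x_{t,s}^2v_s/2}\Big|
\le\sum_{s\ge t}|x_{t,s}|^3\sqrt{v_s\mu_s}
\le\Big(\sum_{s\ge t}x_{t,s}^2v_s\Big)^{1/2}\Big(\sum_{s\ge t}x_{t,s}^4\mu_s\Big)^{1/2}\to0 .
\]
Hence $\Phi_{t,\infty}\to\Phi$.

\emph{Step 3 (Conclusion).}
Fix $\epsilon\in(0,1)$ and let $\sigma=\sigma_t=\inf\{n\ge t:|\Phi_{t,n+1}|<\epsilon\}$. This is a stopping time, because $\Phi_{t,n+1}$ is $\F_n$-measurable. The process $e^{iW_{t,n\wedge\sigma}}/\Phi_{t,n\wedge\sigma}$, $n\ge t$, is a martingale that starts at $1$ and is bounded by $1/\epsilon$. So, with $\Psi_t=E[\Phi\mid\F_t]$,
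\[
E[e^{iW_{t,\infty}}\mid\F_t]-\Psi_t=E[\Delta_t\mid\F_t],
\qquad\text{where}\quad
\Delta_t=e^{iW_{t,\infty}}-\Psi_t\,\frac{e^{iW_{t,\sigma}}}{\Phi_{t,\sigma}} .
\]
Here $\Psi_t\to\Phi$ and $|\Delta_t|\le1+1/\epsilon$. On the event $\{\Phi>\epsilon\}$ we have $\sigma_t=\infty$ for all large $t$, since $|\Phi_{t,n}|\ge|\Phi_{t,\infty}|\to\Phi$. On that event, therefore, $|\Delta_t|=|1-\Psi_t/\Phi_{t,\infty}|\to0$, and $E[\Delta_t\mid\F_t]\to0$ by Lemma~\ref{lem-BD}. As $\Phi>0$, letting $\epsilon\downarrow0$ along a sequence completes the proof.
\end{proof}

\begin{rem}[Comparison with Theorem B.4 of \cite{ACG}]\label{rem-B4}
For $H_t=(\theta+t)X_t$, the hypotheses of that theorem imply ours, and its conclusions follow by evaluating $\sum_{s\ge t}\rho_ss^{-\delta}$. The exception is the clause in which the rate of convergence of the rescaled input is assumed only in probability, and this clause fails in general. Take $\delta=1$, $\xi_t=0$ and $\rho_t=t^{-1/4}I_t/\ln t$ for $t\ge3$, with independent Bernoulli variables $I_t$ of mean $1/\ln t$. Then $t^{1/4}\rho_t$ tends to $0$ a.s., and does so at every rate in probability. Yet $\sum_{s\ge t}\rho_s/s$ has mean of order $t^{-1/4}(\ln t)^{-2}$ and variance $O(t^{-3/2})$, so $t^{1/2}\sum_{s\ge t}\rho_s/s\to\infty$ in probability. This is why the proof of Theorem~\ref{th-dish-clt} uses an almost sure rate for $\Pb_t$.
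\end{rem}

\section{A technical result related to the model}\label{app-var}

\begin{lem}\label{lem-var}
If $\beta<w$, then \eqref{eq-Sigma} holds.
\end{lem}

\begin{proof}
\emph{Case $\nu<1$.}
Let $Q_t=\sum_{j\le D_t}K_{t,j}^2$. By \eqref{eq-model}, $R_t\le Z_t\max_jP_{t,j}\le Z_t\sqrt{Q_t}/t$. So it suffices to prove that $\ell:=\limsup_tQ_t/t^2$ is zero. By Theorem~\ref{th-mean}, $Z_t=O(1)$, $C_t=O(t)$ and $\Pb_t\to0$. In particular $\ell<\infty$, as $Q_t\le C_t^2$.

At step $t+1$, choosing an old dish $j$ adds $2K_{t,j}+1$ to $Q_t$, and each new dish adds $1$. Thus, by \eqref{eq-id},
\[
E[Q_{t+1}-Q_t\mid\F_t]=\frac{2\nu Q_t}{\theta+t}+2\iota\Pb_tC_t+Z_t\le(2\nu\ell+o(1))\,t .
\]
The conditional variance of $Q_{t+1}-Q_t$ is at most $(2t+1)^2Z_t=O(t^2)$. By Lemmas~\ref{lem-series} and~\ref{lem-kron}(a), the martingale part of $Q_t$ is therefore $o(t^2)$. Summing over time gives $\ell\le\nu\ell$, so $\ell=0$.

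\emph{Case $\nu=1$, that is, $w=1$ and $\iota=0$.}
Now $P_{t,j}=K_{t,j}/(\theta+t)$, and $E[P_{t+1,j}\mid\F_t]=P_{t,j}$ for $j\le D_t$. By concavity, $J_t=\sum_{j\le D_t}P_{t,j}(1-P_{t,j})$ satisfies
\[
E[J_{t+1}\mid\F_t]\le J_t+\frac{\lambda_t}{\theta+t+1}.
\]
Since $\beta<1$, the process $J_t+\sum_{s\ge t}\lambda_s/(\theta+s+1)$ is a finite non-negative supermartingale. Hence $Z_t-R_t=J_t+\lambda_t$ converges, and so does $R_t$.

For positivity we look at the first dish, as in \cite{ACG}. Given $\tau_1$, the sequence $(P_{t,1})_{t\ge\tau_1}$ is the proportion in a classical P\'olya urn with initial weights $1$ and $\theta+\tau_1-1>0$. Its limit $p$ has a Beta law, so $\Sigma_\infty\ge p(1-p)>0$.
\end{proof}

\section{Useful recalls}\label{app-recall}

\begin{lem}[Martingale series; {\cite[Chapter~12]{Wil}}]\label{lem-series}
Let $(\zeta_t)$ be adapted, with $E[\zeta_{t+1}\mid\F_t]=0$ and $\sum_tE[\zeta_{t+1}^2\mid\F_t]<\infty$ a.s. Then $\sum_t\zeta_t$ converges a.s.
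\end{lem}

No integrability is needed here: stopping just before the sum of the conditional variances exceeds a fixed level gives a martingale bounded in $L^2$.

\begin{lem}[Kronecker's lemma and its tail form]\label{lem-kron}
Let $x_t$ be real numbers and $0<b_t\uparrow\infty$.
\begin{itemize}
\item[(a)] If $\sum_tx_t/b_t$ converges, then $\sum_{s\le t}x_s=o(b_t)$.
\item[(b)] If $\sum_tb_tx_t$ converges, then $\sum_tx_t$ converges and $\sum_{s\ge t}x_s=o(1/b_t)$.
\end{itemize}
\end{lem}

Both parts follow by summation by parts.

\begin{lem}[{\cite[Theorem~2]{BD}}]\label{lem-BD}
If the $\F_\infty$-measurable variables $\Delta_t$ are bounded by a common constant, then $\limsup_tE[\,|\Delta_t|\mid\F_t]\le\limsup_t|\Delta_t|$ a.s.
\end{lem}

Indeed, for each $n$ the left side is at most $\lim_tE[\sup_{s\ge n}|\Delta_s|\mid\F_t]=\sup_{s\ge n}|\Delta_s|$.

\end{document}
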